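\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Three-body eigenvalue bounds]{Eigenvalue bounds for three-body Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Frank's bound on the eigenvalues of Schr\"odinger operators with complex potentials fails for three particles, whatever the Lebesgue exponent, and we determine what replaces it. If the two-body subsystems have Jordan blocks of size at most $n$, then pair potentials in $L_p\cap L_\infty$ keep the discrete eigenvalues away from the real axis bounded precisely when $p\leq(d+1)/(2n)$. In three dimensions no power decay of the potentials suffices for all $n$. The optimal enclosure in terms of $L_p$-norms alone is a half-strip.
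\end{abstract}

\maketitle

\subsection*{Introduction and main results}

A complex potential can produce eigenvalues at very high energy, and a basic question about non-selfadjoint Schr\"odinger operators is how much decay rules this out. For a single potential the answer is known. Extending a one-dimensional result of Abramov, Aslanyan and Davies \cite{AAD}, Frank \cite{Fr} proved that for $d\geq2$ and $0<\gamma\leq1/2$ the eigenvalues $\lambda\in\C\setminus[0,\infty)$ of $-\Delta+V$ obey
\begin{equation}\label{eq:frank}
|\lambda|^\gamma\leq D_{\gamma,d}\int_{\R^d}|V|^{\gamma+d/2}\,dx\,.
\end{equation}
Laptev and Safronov \cite{LaSa} had conjectured this up to $\gamma=d/2$, but B\"ogli and Cuenin \cite{BoCu} disproved it for $\gamma>1/2$. Improving on \cite{Bo}, they also showed that for $V\in L_p$ with $p>(d+1)/2$ eigenvalues can accumulate at every point of $[0,\infty)$. The dividing exponent is therefore $(d+1)/2$. Further developments can be found in \cite{FrSa,Fr3} and in the survey \cite{St}.

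These results describe two particles. With three particles the interaction does not decay in configuration space, and the Birman--Schwinger operator is neither compact nor small at high energy. The closest earlier $L_p$ result that we know is the weak coupling theory of Iorio and O'Carroll \cite{IoOC}. Here we treat complex potentials of any size. We shall see that the dividing exponent is no longer a function of the dimension alone: it depends on the Jordan structure of the subsystems.

Throughout, $d\geq3$ and the three masses are arbitrary positive numbers. For each pair $\alpha\in\{12,13,23\}$ let $(x_\alpha,y_\alpha)\in\R^d\times\R^d$ be the mass-normalized Jacobi coordinates, with $x_\alpha$ proportional to the relative position of the pair. These coordinate systems are related by orthogonal maps, and
\begin{equation}\label{eq:jacobi}
x_\beta=c_{\alpha\beta}\,x_\alpha+s_{\alpha\beta}\,y_\alpha\,,\qquad c_{\alpha\beta}\,s_{\alpha\beta}\neq0\qquad\text{for }\beta\neq\alpha\,.
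\end{equation}
For bounded complex functions $V_\alpha$ on $\R^d$ we consider
$$
H=H_0+\sum_\alpha V_\alpha(x_\alpha)\,,\qquad H_0=-\Delta\quad\text{in }L_2(\R^{2d})\,.
$$
Let $h_\alpha=-\Delta+V_\alpha$ in $L_2(\R^d)$, $T_\alpha=-\Delta_{y_\alpha}$ and $H_\alpha=h_\alpha+T_\alpha$. The role of the half-axis is now played by the union of half-lines
$$
\Sigma=\bigcup_\alpha\big(\spec h_\alpha+[0,\infty)\big)\,.
$$
The \emph{index} of an eigenvalue $\mu\in\C\setminus[0,\infty)$ of $h_\alpha$ is the size of its largest Jordan block. We write $V^{1/2}=(\sgn V)|V|^{1/2}$ and call $V$ \emph{regular} if $1+V^{1/2}(-\Delta-\zeta)^{-1}|V|^{1/2}$ has a uniformly bounded inverse for all $\zeta$ at sufficiently small positive distance from $[0,\infty)$. This is the usual absence of spectral singularities.

\begin{theorem}\label{upper}
Let $n\geq1$ and $\delta>0$, and let $V_\alpha\in L_p\cap L_\infty$ with
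$$
1\leq p\leq\frac{d+1}{2n}\,.
$$
Assume that all eigenvalues $\mu\in\C\setminus[0,\infty)$ of the $h_\alpha$ with $|\im\mu|\geq\delta$ have index at most $n$. Then the set $\{\lambda\in\spec H\setminus\Sigma:\ |\im\lambda|\geq\delta\}$ is bounded.

If $p<d/2$ and the $V_\alpha$ are regular, this also holds with $\delta=0$, so that all of $\spec H\setminus\Sigma$ is bounded.
\end{theorem}

The condition $p<d/2$ is automatic if $n\geq2$. Our main result is that the exponent $(d+1)/(2n)$ cannot be improved.

\begin{theorem}\label{lower}
Let $1\leq n\leq d$, or let $d=3$ and $n\geq1$ be arbitrary. There is a regular $V_{12}\in C_c^\infty(\R^d)$ such that $h_{12}$ has an eigenvalue $\mu$ of index $n$ with $\im\mu>0$, and such that the following holds. For any
$$
p>\frac{d+1}{2n}\,,\qquad 0\leq\rho<n\,,\qquad\eta>0
$$
there is a smooth $V_{13}$ with $\int|V_{13}|^p\,dx\leq\eta$ and $|V_{13}(x)|\leq\eta\,(1+|x|)^{-\rho}$ such that, with $V_{23}=0$, every point of the half-line $\mu+[0,\infty)$ is a limit of isolated eigenvalues of $H$ lying above this half-line.
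\end{theorem}

For small $\eta$ these examples satisfy the index assumption of Theorem~\ref{upper} with $\delta=(\im\mu)/2$. For $2\leq n\leq d$ they can be taken regular and to satisfy it with $\delta=0$; see Lemma \ref{jordan} and note that $V_{13}$ can be small in $L_{d/2}$.

The choice $n=d$ gives unbounded discrete spectrum for potentials in $L_1\cap L_\infty$. In $d=3$ this happens for potentials that decay faster than any prescribed power. Both phenomena are excluded for two particles by \eqref{eq:frank}. What the $L_p$-norms do control is the following.

\begin{theorem}\label{strip}
Let $\gamma>0$. Every eigenvalue $\lambda$ of $H$ satisfies
\begin{equation}\label{eq:strip}
\dist(\lambda,[0,\infty))^\gamma\leq C\sum_\alpha\int_{\R^d}|V_\alpha|^{\gamma+d/2}\,dx\,.
\end{equation}
Conversely, every $\lambda$ in a dense subset of $\{\re\lambda\geq0\}$ is an isolated eigenvalue of $H$ for some $V_\alpha\in C_c^\infty$ with $\sum_\alpha\int|V_\alpha|^{\gamma+d/2}\,dx\leq C\,|\im\lambda|^\gamma$. The constants depend only on $\gamma$, $d$ and the masses.
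\end{theorem}

Thus the disk in \eqref{eq:frank} becomes a half-strip, for every $\gamma>0$. Inequality \eqref{eq:strip} is the analogue of a two-body bound of Enblom \cite{En} and is a simple consequence of the method of \cite{IoOC}. The new part is its optimality. We do not treat eigenvalues embedded in $\Sigma$, more than three particles, or the case $\delta=0$ of Theorem \ref{upper} with $n=1$ and $d/2\leq p\leq(d+1)/2$.

\medskip

The exponent has a simple origin. A pair in a Jordan block of size $n$ moves relative to the third particle with propagator $(-\Delta-z)^{-n}$, and the uniform Sobolev inequalities of Kenig, Ruiz and Sogge \cite{KRS} for this power hold up to $p=(d+1)/(2n)$. For Theorem \ref{upper} we combine them with Faddeev's rearrangement of the resolvent equation \cite{Fa}, separating the two-body poles in the spirit of \cite{GiMo}. For Theorem \ref{lower} we use that such a pair amplifies waves polynomially, so that two very weak reflectors suffice to create an eigenvalue. The reflectors have the Knapp scaling used in \cite{IoJe,BoCu}, and we add them one after another following the scheme of \cite{Bo}.

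\subsection*{Proofs of the upper bounds}

We write $R_0=(H_0-\lambda)^{-1}$, and $\phi\otimes\tilde\phi$ for the operator with kernel $\phi(x)\tilde\phi(x')$.

We start with \eqref{eq:strip}. As observed in \cite{IoOC}, for all pairs $\alpha,\beta$, all $q\geq1$ and $\im t\leq0$,
\begin{equation}\label{eq:io}
\|a(x_\alpha)\,e^{-itH_0}\,b(x_\beta)\|\leq C\,|t|^{-d/(2q)}\|a\|_{2q}\|b\|_{2q}\,.
\end{equation}
Indeed, $e^{-itT_\alpha}$ is a contraction which commutes with $a(x_\alpha)$ and can be dropped. For fixed $y_\alpha$ one then uses \eqref{eq:jacobi}, H\"older's inequality and the dispersive estimate for $e^{it\Delta}$ in $\R^d$.

Let $D=\dist(\lambda,[0,\infty))>0$. There is a ray from $0$ in $\{\im t\leq0\}$ on which $|e^{it\lambda}|=e^{-D|t|}$, and $R_0=i\int e^{it\lambda}e^{-itH_0}\,dt$ along this ray. With $q=\gamma+d/2$ we get
$$
\big\|V_\alpha^{1/2}R_0|V_\beta|^{1/2}\big\|\leq C\,D^{-\gamma/q}\|V_\alpha\|_q^{1/2}\|V_\beta\|_q^{1/2}\,.
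$$
If $\lambda$ is an eigenvalue of $H$, the $3\times3$ matrix of these operators has the eigenvalue $-1$. This proves \eqref{eq:strip}.

\medskip

For Theorem \ref{upper} we need that, for integers $1\leq j\leq(d+1)/2$ and $z\in\C\setminus[0,\infty)$,
\begin{equation}\label{eq:krs}
\|(-\Delta-z)^{-j}\|_{L_r\to L_{r'}}\leq C\,|z|^{-j/(d+1)}\,,\qquad\frac1r=\frac12+\frac j{d+1}\,.
\end{equation}
For $|z|=1$ and $\re\theta=(d+1)/2$ the kernel of $(-\Delta-z)^{-\theta}$ is bounded by $Ce^{C|\im\theta|}$; see \cite{KRS} and the last section of \cite{Fr}. Stein interpolation with the $L_2$ bound on $\re\theta=0$, followed by scaling, gives \eqref{eq:krs}.

For $\beta\neq\alpha$, H\"older's inequality in $y_\alpha$ shows that
$$
\|a(x_\beta)\phi(x_\alpha)f(y_\alpha)\|_2\leq C\|a\|_{(d+1)/j}\|\phi\|_2\|f\|_{r'}\,.
$$
Hence, if $\beta,\beta'\neq\alpha$ and $\phi\otimes\tilde\phi$ acts in $x_\alpha$,
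\begin{equation}\label{eq:channel}
\big\|a(x_\beta)\,(\phi\otimes\tilde\phi)(T_\alpha-z)^{-j}\,b(x_{\beta'})\big\|
\leq C\,|z|^{-\frac j{d+1}}\|\phi\|_2\|\tilde\phi\|_2\|a\|_{\frac{d+1}j}\|b\|_{\frac{d+1}j}\,.
\end{equation}
We also need that different pairs decouple at high energy.

\begin{lemma}\label{decouple}
Let $\alpha\neq\beta$, $\delta>0$ and $a,b\in L_{d+1}\cap L_\infty$. Then $\|a(x_\alpha)R_0\,b(x_\beta)\|\to0$ as $\re\lambda\to\infty$, uniformly in $|\im\lambda|\geq\delta$. If $a,b\in L_{2p}$ with $1\leq p<d/2$, the convergence is uniform in $\im\lambda\neq0$.
\end{lemma}

\begin{proof}
Let $E=\re\lambda$ and $\Pi=1(|H_0-E|\leq L)$, so that $\|R_0(1-\Pi)\|\leq1/L$. Let $\xi_\alpha$ be the momentum dual to $x_\alpha$. By \eqref{eq:jacobi}, for $E\geq2L$ we can split $\Pi=\Pi_1+\Pi_2$ into Fourier projections onto sets where $|\xi_\alpha|^2\geq cE$ and $|\xi_\beta|^2\geq cE$, respectively. We fix the momentum dual to $y_\alpha$ and use
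$$
1(|-\Delta-E'|\leq L)\leq2L\im(-\Delta-E'-iL)^{-1}
$$
together with \eqref{eq:krs} for $j=1$. For large $E$ this gives
$$
\|a(x_\alpha)\Pi_1\|^2\leq\sup_{E'\geq cE-L}\|a\,1(|-\Delta-E'|\leq L)\|^2\leq CLE^{-1/(d+1)}\,.
$$
The same bound holds for $\|\Pi_2\,b(x_\beta)\|^2$. Since $\|R_0\|\leq1/\delta$, the first claim follows by letting $E\to\infty$ and then $L\to\infty$.

For $0<\pm\im\lambda\leq\delta$, inequality \eqref{eq:io} gives
$$
\big\|a\,\big(R_0(\lambda)-R_0(E\pm i\delta)\big)\,b\big\|\leq C\int_0^\infty(1-e^{-\delta t})\min\{1,t^{-d/(2p)}\}\,dt\,.
$$
The right side tends to zero with $\delta$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We treat $\delta>0$ and $\delta=0$ together. Put
$$
M=1+\sum_\alpha\|V_\alpha\|_\infty\,,\qquad\Omega=\{\zeta\in\C\setminus[0,\infty):\ \delta\leq|\im\zeta|\leq M-1\}\,.
$$
Since $\spec H$ lies within distance $M-1$ of $[0,\infty)$, it suffices to invert $H-\lambda$ for $\lambda\in\Omega\setminus\Sigma$ with $\re\lambda$ large. Below, `uniformly' refers to these $\lambda$.

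\emph{Step 1. Removing the poles.} By \eqref{eq:frank}, and by regularity if $\delta=0$, the operator $h_\alpha$ has finitely many eigenvalues in $\Omega$. Let $P_\alpha$ be their total Riesz projection. By the Combes--Thomas argument there is a $c>0$ such that $e^{c|x|}\phi\in L_2$ for all $\phi$ in the ranges of $P_\alpha$ and $P_\alpha^*$. We set
$$
D_\alpha=(h_\alpha-iM)P_\alpha\,,\qquad h'_\alpha=h_\alpha-D_\alpha\,,\qquad w_\alpha=|V_\alpha|^{1/2}+e^{-c|x_\alpha|}\,.
$$
Then $w_\alpha\in L_{2p}\cap L_\infty$ and $V_\alpha-D_\alpha=w_\alpha B_\alpha w_\alpha$ with a bounded operator $B_\alpha$ acting in $x_\alpha$. The operator $h'_\alpha$ has no spectrum in $\Omega$, and
\begin{equation}\label{eq:twobody}
\sup_{\zeta\in\Omega}\|w_\alpha(h'_\alpha-\zeta)^{-1}w_\alpha\|<\infty\,.
\end{equation}
For large $|\zeta|$ this follows from \eqref{eq:krs} and a Neumann series, and on compact subsets of $\Omega$ from continuity. If $\delta=0$, it remains to consider $\zeta$ near $[0,\infty)$. There $w_\alpha(-\Delta-\zeta)^{-1}w_\alpha$ is bounded, because $w_\alpha^2\in L_{d/2}$ \cite{KRS}. By regularity so is $w_\alpha(h_\alpha-\zeta)^{-1}w_\alpha$, and the resolvents of $h_\alpha$ and $h_\alpha'$ differ there by a bounded term.

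Let $H'=H-\sum_\alpha D_\alpha$ and consider the matrix $1+(w_\alpha R_0w_\beta B_\beta)_{\alpha\beta}$. Its entries are uniformly bounded, by \eqref{eq:io} if $\delta=0$. Its diagonal entries have the inverses $1-w_\alpha R'_\alpha w_\alpha B_\alpha$, where $R'_\alpha=(h'_\alpha+T_\alpha-\lambda)^{-1}$. After a Fourier transform in $y_\alpha$, \eqref{eq:twobody} shows that these are uniformly bounded. The off-diagonal entries tend to zero by Lemma \ref{decouple}. Hence the matrix has a uniformly bounded inverse. By the resolvent identity, $R'=(H'-\lambda)^{-1}$ exists and, uniformly,
\begin{equation}\label{eq:rprime}
\|w_\alpha R'w_\beta\|\leq C\qquad\text{for all }\alpha,\beta\,.
\end{equation}

\emph{Step 2. Restoring the poles.} Since $\lambda\notin\Sigma$, the resolvents $R_\alpha=(H_\alpha-\lambda)^{-1}$ exist. A direct computation gives
\begin{equation}\label{eq:parametrix}
(H-\lambda)\Big(R'-\sum_\alpha R_\alpha D_\alpha R'\Big)=1-\sum_{\alpha\neq\beta}V_\beta R_\alpha D_\alpha R'=1-\mathcal A\mathcal B\,,
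\end{equation}
where, for families $g=(g_{\alpha\beta})_{\alpha\neq\beta}$ of $L_2$-functions,
$$
\mathcal Ag=\sum_{\alpha\neq\beta}w_\alpha w_\beta\,g_{\alpha\beta}\,,\qquad
(\mathcal Bf)_{\alpha\beta}=\frac{V_\beta}{w_\beta}\,w_\alpha^{-1}R_\alpha D_\alpha R'f\,.
$$
For fixed $\lambda$ the operator $\mathcal B$ is bounded, since $w_\alpha^{-1}P_\alpha$ is. We claim that $\|\mathcal B\mathcal A\|\to0$.

Fix $\alpha$. By the resolvent identity,
$$
R'\mathcal A=R'_\alpha\Big(\mathcal A-\sum_{\beta'\neq\alpha}w_{\beta'}B_{\beta'}w_{\beta'}R'\mathcal A\Big)=R'_\alpha\sum_{\beta'\neq\alpha}w_{\beta'}\,\mathcal C_{\beta'}
$$
with uniformly bounded $\mathcal C_{\beta'}$. Here we used \eqref{eq:rprime} and the fact that each term of $\mathcal A$ contains a weight with index different from $\alpha$. Moreover,
$$
R_\alpha D_\alpha R'_\alpha=R'_\alpha-R_\alpha=\big((T_\alpha+iM-\lambda)^{-1}-R_\alpha\big)P_\alpha\,.
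$$
By the Jordan decomposition this is a finite sum of terms $(\phi\otimes\tilde\phi)(T_\alpha-z)^{-j}$ with $1\leq j\leq n$. The functions $\phi,\tilde\phi$ do not depend on $\lambda$, we have $w_\alpha^{-1}\phi\in L_2$, and $z$ equals $\lambda-iM$ or $\lambda-\mu$ for an eigenvalue $\mu\in\Omega$ of $h_\alpha$.

Now $|V_\beta|/w_\beta\leq w_\beta$, and all weights belong to $L_{(d+1)/j}$ for $j\leq n$, because $2p\leq(d+1)/n$. Therefore \eqref{eq:channel} yields $\|\mathcal B\mathcal A\|\leq C|\lambda|^{-1/(d+1)}$.

For large $\re\lambda$ it follows that $1-\mathcal B\mathcal A$, and with it $1-\mathcal A\mathcal B$, is invertible. By \eqref{eq:parametrix}, $H-\lambda$ is surjective. Its adjoint is its complex conjugate, so it is also injective.
\end{proof}

\subsection*{Construction of the examples}

The construction rests on two lemmas, which are proved in the last two sections. The first one provides the Jordan block.

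\begin{lemma}\label{jordan}
Let $n$ be as in Theorem \ref{lower}. There is a regular $V_{12}\in C_c^\infty(\R^d)$ such that $h_{12}$ has an eigenvalue $\mu$ with $\re\mu<0$ and $\tau:=\im\mu>0$ consisting of a single Jordan block of size $n$, and no other spectrum in $\{|\im\zeta|\geq\tau/2\}$. If $n\leq d$, all other eigenvalues have index one.
\end{lemma}

We fix this potential and drop the subscript $12$ from $x,y,h,T$. By \eqref{eq:jacobi}, a potential $V_{13}(x_{13})$ is the same thing as a function $W(y+\nu x)$ with a fixed $\nu\neq0$, and $W$ is a fixed dilate of $V_{13}$. As operators, the functions denoted by $W$ below are always evaluated at $y+\nu x$.

Let $P$ be the Riesz projection of $h$ at $\mu$ and $N=(h-\mu)P$. The operator $N^{n-1}P$ has rank one and, like $h$, equals its transpose. Thus $N^{n-1}P=\phi\otimes\phi$ with an exponentially decaying $\phi\neq0$. For $0<\im z<\tau/4$,
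\begin{equation}\label{eq:expansion}
R(z):=(H_{12}-\mu-z)^{-1}=\sum_{j=1}^n(-N)^{j-1}P\,(T-z)^{-j}+S(z)\,.
\end{equation}
Here $S$ is analytic in the strip $|\im z|<\tau/4$ and satisfies $\|S(z)\|\leq C_0$ there. Indeed, $(h-\zeta)^{-1}(1-P)$ is analytic for $|\im\zeta-\tau|\leq\tau/4$, and it is bounded at infinity by \eqref{eq:krs} and the resolvent identity.

The Fourier transform of $\phi^2$ is real analytic and not identically zero. After a rotation we may therefore assume that
$$
c_\pm(k)=\int_{\R^d}e^{\pm2ik\nu x_1}\phi(x)^2\,dx
$$
are non-zero for all $k>0$ outside a discrete set. Here and below $x_1,y_1$ denote first components and $y=(y_1,y')$. For such $k$, for $a_\pm\in C_c^\infty(\R^d)$ and for small $\epsilon>0$ we put
$$
W_\epsilon(y)=\sum_\pm e^{\pm2iky_1}a_\pm(\epsilon y_1,\sqrt\epsilon\,y')\,,\qquad z_\epsilon=k^2+i\epsilon\,,\qquad K_\epsilon=\epsilon^nW_\epsilon R(z_\epsilon)\,.
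$$

\begin{lemma}\label{mirror}
If $c_+(k)c_-(k)\neq0$, there are $a_\pm\in C_c^\infty(\R^d)$ and $\kappa_0>0$ with the following property. Whenever $\|\tilde K_\epsilon-K_\epsilon\|\to0$ as $\epsilon\to0$, the operator $\tilde K_\epsilon$ has an eigenvalue of modulus at least $\kappa_0$ for all small $\epsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{lower}]
\emph{Step 1. The resolvent for a given potential.} Let $W^0\in C_c^\infty$ with $\|W^0\|_\infty<1/(2C_0)$. Put $v=|W^0|^{1/2}$, $\tilde v=(W^0)^{1/2}$ and $B(z)=1+vR(z)\tilde v$. The operators $vPe^{c|y|}$ and $e^{c|y|}P\tilde v$ are bounded for some $c>0$. Hence the sum in \eqref{eq:expansion} contributes to $B(z)$ a compact operator which continues analytically from above across $(0,\infty)$. The remaining term has norm $\|vS(z)\tilde v\|\leq1/2$, and $B(z)$ is invertible when $\re z$ is very negative.

The analytic Fredholm theorem now has two consequences. First, the spectrum of $H_{12}+W^0$ in $\mu+\{0<\im z<\tau/4\}$ consists of isolated eigenvalues of finite algebraic multiplicity. Second, for all $k>0$ outside a countable set, $B(z_\epsilon)^{-1}$ stays bounded as $\epsilon\to0$. We fix such a $k$ with $c_+(k)c_-(k)\neq0$ and write $R=R(z_\epsilon)$ and
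$$
R^0=(H_{12}+W^0-\mu-z_\epsilon)^{-1}=R-R\tilde v\,B(z_\epsilon)^{-1}\,vR\,.
$$

\emph{Step 2. Adding one eigenvalue.} Choose $\theta>0$ with $\rho(1+\theta)<n$, and let $W'=\epsilon^nW_\epsilon(\,\cdot-b)$ with $|b|=\epsilon^{-1-\theta}$. By \eqref{eq:krs},
$$
\|e^{-c|y|}(T-z_\epsilon)^{-1}\|^2=\epsilon^{-1}\big\|e^{-c|y|}\im(T-z_\epsilon)^{-1}e^{-c|y|}\big\|\leq C\epsilon^{-1}\,,
$$
and so \eqref{eq:expansion} gives $\|vR\|\leq C\epsilon^{-n+1/2}$.

Next, $\|W'R\tilde v\|\leq C\epsilon^n$. This is clear for the term $S$ in \eqref{eq:expansion}. In the other terms, $W'P$ is supported in $|y|\geq|b|/2$ and $P\tilde v$ in $|y|\leq|b|/4$, up to errors $O(e^{-c|b|})$. At large distances the kernel of $(T-z_\epsilon)^{-j}$ is bounded by a power of $|y|$ times $e^{-c\epsilon|y|}$. Since $\epsilon|b|=\epsilon^{-\theta}$, these terms are smaller than any power of $\epsilon$.

It follows that $W'R^0=W'R+O(\epsilon^{1/2})$. A translation in $y$ turns $W'R$ into $K_\epsilon$. By Lemma \ref{mirror} there are $f\neq0$ and $|\kappa|\geq\kappa_0$ with $W'R^0f=\kappa f$. Then $R^0f$ is an eigenfunction of
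$$
H_{12}+W^0-\kappa^{-1}W'\qquad\text{with eigenvalue}\qquad\mu+k^2+i\epsilon\,.
$$
For small $\epsilon$ this eigenvalue is isolated, by Step 1 applied to the new potential. As $\epsilon\to0$, the support of $W'$ leaves every compact set, and
\begin{equation}\label{eq:cost}
\int|W'|^p\,dy\leq C\epsilon^{np-(d+1)/2}\to0\,,\qquad
\sup_y\,(1+|y|)^\rho|W'(y)|\leq C\epsilon^{n-\rho(1+\theta)}\to0\,.
\end{equation}

\emph{Step 3. Iteration.} Let $(E_m)$ be a dense sequence in $(0,\infty)$. Starting from $W^0=0$, we apply Step 2 repeatedly, so that the $m$-th step creates an isolated eigenvalue within distance $1/m$ of $\mu+E_m$. We surround it by a circle of radius at most $1/m$ which lies in the resolvent set, lies above the half-line, and encloses no other spectrum.

By \eqref{eq:cost} we can choose the added potentials with disjoint, locally finite supports, and so small that their sum obeys the bounds in the theorem and stays below $1/(2C_0)$. We can also make the sum of all terms after the $m$-th one so small in $L_\infty$ that the rank of the Riesz projection for the $m$-th circle does not change. The limiting operator then has an isolated eigenvalue within distance $2/m$ of $\mu+E_m$ for every $m$.
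\end{proof}

To prove the converse part of Theorem \ref{strip}, we apply Step 2 once, with $n=2$, $W^0=0$ and $p=\gamma+d/2>(d+1)/4$. For a dense set of $k$ and all small $\epsilon$, it makes $\mu+k^2+i\epsilon$ an isolated eigenvalue for $C_c^\infty$ potentials with $\sum_\alpha\int|V_\alpha|^p\,dx\leq\int|V_{12}|^p\,dx+1$. Replacing $V_\alpha$ by $t^2V_\alpha(t\,\cdot)$ multiplies the eigenvalue by $t^2$ and the integrals by $t^{2\gamma}$. Since $\re\mu<0$, the resulting eigenvalues and their complex conjugates are dense in the right half-plane. This completes the proof of Theorem \ref{strip}.

\subsection*{Proof of Lemma \ref{mirror}}

\emph{Step 1. The limit operator.} In $L_2(\R^d)$ consider the Fourier multipliers $g_\pm=(\pm2k\xi_1+|\xi'|^2-i)^{-n/2}$, with the principal branch, and let
$$
A=\begin{pmatrix}0&c_+\,g_+a_+g_-\\ c_-\,g_-a_-g_+&0\end{pmatrix}.
$$
From
$$
g_+^2=\frac{i^n}{(n-1)!}\int_0^\infty t^{n-1}e^{-t}e^{-it(2k\xi_1+|\xi'|^2)}\,dt
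$$
we see that for $y_1>0$ the convolution kernel $\Gamma(y)$ of $g_+^2$ is a non-zero multiple of $y_1^{n-(d+1)/2}e^{-y_1/(2k)}e^{ik|y'|^2/(2y_1)}$. The kernel of $g_-^2$ is $\Gamma(-y)$.

We take $a_\pm\geq0$ non-zero and supported in small balls around $0$ and $e_1=(1,0,\dots,0)$, respectively. Then $a_+^{1/2}g_-^2a_-^{1/2}$ and $a_-^{1/2}g_+^2a_+^{1/2}$ are Hilbert--Schmidt, and the trace of their product is
$$
\iint a_+(y)\,\Gamma(\tilde y-y)^2\,a_-(\tilde y)\,dy\,d\tilde y\,.
$$
This is non-zero if the balls are small enough. By Lidskii's theorem the product has a non-zero eigenvalue. Hence so do $g_+a_+g_-^2a_-g_+$, $A^2$ and $A$.

\emph{Step 2. Reduction to one particle.} Let $G=((T-z_\epsilon)/\epsilon)^{-n/2}$, so that $\|G\|\leq1$. By \eqref{eq:expansion}, $K_\epsilon=(-1)^{n-1}XY+O(\epsilon)$ with the uniformly bounded operators
$$
(Xf)(x,y)=W_\epsilon(y+\nu x)\phi(x)(Gf)(y)\,,\qquad Y\psi=G\int\phi(x)\psi(x,\cdot)\,dx\,.
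$$
We have $YX=GUG$, where, uniformly in $y$,
$$
U(y)=\int W_\epsilon(y+\nu x)\phi(x)^2\,dx=\sum_\pm c_\pm e^{\pm2iky_1}a_\pm(\epsilon y_1,\sqrt\epsilon\,y')+O(\sqrt\epsilon)\,.
$$
Denote the two terms of the last sum by $U_\pm$. Let $\Pi_\pm$ be the Fourier projections onto the boxes $\{|\xi_1\mp k|\leq\Lambda\epsilon,\ |\xi'|\leq\Lambda\sqrt\epsilon\}$. We claim that
\begin{equation}\label{eq:localize}
\lim_{\Lambda\to\infty}\ \sup_{0<\epsilon<1}\|GU_\pm G-\Pi_\pm GU_\pm G\,\Pi_\mp\|=0\,.
\end{equation}
At the cost of an arbitrarily small error, uniform in $\epsilon$ and $\Lambda$, we may replace $a_\pm$ by functions with compactly supported Fourier transform, and $G$ by $G\,1(|T-k^2|\leq L\epsilon)$ with $L$ large. Then $GU_+G$ only connects momenta $-ke_1+\tilde u$ and $ke_1+u$ with
$$
u_1-\tilde u_1=O(\epsilon)\,,\qquad 2ku_1+|u|^2=O(\epsilon)\,,\qquad-2k\tilde u_1+|\tilde u|^2=O(\epsilon)\,.
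$$
Adding the last two relations gives $|u|^2+|\tilde u|^2=O(\epsilon)$, and then $u_1,\tilde u_1=O(\epsilon)$. So both momenta lie in the boxes once $\Lambda$ is large. The other sign is symmetric, and \eqref{eq:localize} follows.

The same argument, with $|u|^2,|\tilde u|^2$ replaced by $|u'|^2,|\tilde u'|^2$ and with $\epsilon=1$, shows that $A$ is the norm limit of its compressions $A_\Lambda$ to $\{|\xi_1|\leq\Lambda,\ |\xi'|\leq\Lambda\}$. These are Hilbert--Schmidt, so $A$ is compact.

\emph{Step 3. Conclusion.} We parametrize the two boxes by $(\pm k+\epsilon\xi_1,\sqrt\epsilon\,\xi')$. For fixed $\Lambda$ the symbol of $G$ converges on them uniformly to that of $g_\pm$. Letting $\Lambda\to\infty$ slowly as $\epsilon\to0$, we find that $YX$ is, up to an error $o(1)$ in norm, unitarily equivalent to $A_\Lambda\oplus0$.

Fix a small circle around a non-zero eigenvalue of $A$ which lies in the resolvent set of $A$ and does not enclose $0$. For small $\epsilon$ the resolvent of $YX$ is uniformly bounded on this circle, and the Riesz projection has finite, non-zero rank. The same is true for $XY$, because $XY$ and $YX$ have the same non-zero eigenvalues, with multiplicities, and
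$$
(\kappa-XY)^{-1}=\kappa^{-1}\big(1+X(\kappa-YX)^{-1}Y\big)\,.
$$
Both properties survive perturbations of norm $o(1)$. Hence $(-1)^{n-1}\tilde K_\epsilon$ has an eigenvalue inside the circle. \qed

\subsection*{Proof of Lemma \ref{jordan}}

We perturb a degenerate eigenvalue of a real radial potential. Let $\ell=1$ if $n\leq d$. Otherwise $d=3$, and we choose $\ell$ with $2\ell+1\geq n$. Let $\mathcal H_j$ be the space of spherical harmonics of degree $j$ and let $Y_1,\dots,Y_m$ be a real orthonormal basis of $\mathcal H_\ell$. Then $m\geq n$.

The products $Y_iY_j$, $i\leq j$, are linearly independent. For $\ell=1$ this is obvious. For $d=3$ they span $\mathcal H_0\oplus\mathcal H_2\oplus\dots\oplus\mathcal H_{2\ell}$ by the Clebsch--Gordan formula, and this space has dimension $m(m+1)/2$. Hence for every complex symmetric $m\times m$ matrix $Z$ there is a smooth function $Q_Z$ on the sphere, depending linearly on $Z$, with $\int Q_ZY_iY_j=Z_{ij}$.

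\emph{The real potential.} Let $V_0(x)=-g\,\omega(|x|)$, where $\omega\geq0$ is smooth, has integral one and is supported in $[1,1+\sigma]$. The critical couplings $g_j$ for a negative eigenvalue with angular momentum $j$ increase strictly with $j$, and each stays bounded as $\sigma\to0$. If $u(1)=0$, then $\int\omega|u|^2\,dr\leq\sigma\int|u'|^2\,dr$. So for small $\sigma$ and $g<g_{\ell+1}$, each of the radial operators has at most one negative eigenvalue.

We choose $g\in(g_\ell,g_{\ell+1})$ outside the discrete set of couplings for which the zero energy Birman--Schwinger operator has the eigenvalue $-1$. By the classical limiting absorption principle, $h_0=-\Delta+V_0$ then has a resolvent which is uniformly bounded near $[0,\infty)$ between the weights $e^{-|x|}$. This bound implies regularity and persists under small complex perturbations supported in a fixed ball.

The eigenvalues of $h_0$ are $\mu_0<\dots<\mu_\ell<0$, with eigenspaces $f_j(|x|)\mathcal H_j$ and real normalized $f_j$. The functions $f_j^2$ have different exponential decay rates and are therefore linearly independent. So there is a $\chi\in C_c^\infty(0,\infty)$ with $\int\chi f_j^2\,r^{d-1}\,dr=\delta_{j\ell}$.

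\emph{The complex perturbation.} For small $Z$ let $h(Z)=h_0+\chi(|x|)\,Q_Z(x/|x|)$, and let $P_Z$ be its Riesz projection near $\mu_\ell$. The operator
$$
\mathcal U_Z=\big(P_ZP_0+(1-P_Z)(1-P_0)\big)\big(1-(P_Z-P_0)^2\big)^{-1/2}
$$
is analytic in $Z$ and satisfies $\mathcal U_ZP_0=P_Z\,\mathcal U_Z$; see \cite[Sec.~I.4.6]{Ka}. Since $P_Z$ and $P_0$ equal their transposes, the inverse of $\mathcal U_Z$ is its transpose. In the basis $f_\ell Y_i$, the restriction of $\mathcal U_Z^{-1}h(Z)\,\mathcal U_Z$ to the range of $P_0$ is therefore a symmetric matrix $\mu_\ell+F(Z)$. First order perturbation theory gives $F(Z)=Z+O(|Z|^2)$, so $F$ is invertible near $0$ in the space of symmetric matrices.

Every complex matrix is similar to a symmetric one \cite[Sec.~4.4]{HoJo}. Let $N_0$ be a symmetric $n\times n$ matrix similar to the nilpotent Jordan block, and for small $\tau>0$ take
$$
Z=F^{-1}\big(\tau(i+N_0)\oplus0\big)=O(\tau)\,.
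$$
Near $\mu_\ell$ the operator $h(Z)$ has a single Jordan block of size $n$ at $\mu=\mu_\ell+i\tau$ and, if $m>n$, an eigenvalue of index one at $\mu_\ell$. By the choice of $\chi$, its remaining eigenvalues are $\mu_j+O(\tau^2)$ with $j<\ell$. If $\ell=1$ there is only one of them, and it is simple. Thus $V_{12}=V_0+\chi Q_Z$ has all the required properties. \qed

\end{document}
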